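# Harrison's problem in every dimension: uniform asymptotics for reflected Brownian motion in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ernst and Franceschi found the asymptotics, along fixed rays, of the occupancy density of obliquely reflected Brownian motion in a half-plane. We give a single asymptotic formula in every dimension $d\ge2$, with an expansion to all orders. Its relative error is uniform in the starting point, the end point, the drift and the discount rate, up to and including criticality. We deduce the exact asymptotics along every ray whenever the Green function is finite. We also identify every $\lambda$-Martin compactification and determine exactly when these are stable, which answers a question of Ernst and Franceschi.

## 1. Introduction

Let $d\ge2$ and $H=\mathbb R^{d-1}\times[0,\infty)$. Write $x=(x',x_d)$, $\bar x=(x',-x_d)$ and $\hat x=x/|x|$. Let $S_+$ be the set of unit vectors in $H$. Given a drift $\mu\in\mathbb R^d$ and a reflection vector $R=(r,1)$, consider
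$$Z_t=x+W_t+\mu t+R\ell_t .$$
Here $W$ is a standard Brownian motion, and $\ell$ is the least nondecreasing process with $\ell_0=0$ that keeps $Z$ in $H$. Any nondegenerate covariance reduces to this case by a linear map preserving $H$. With $p_t$ the continuous transition density, put
$$G_\lambda(x,y)=\int_0^\infty e^{-\lambda t}p_t(x,y)\,dt,\qquad\lambda\in\mathbb R .$$
In 2013 Harrison asked for the exact asymptotics of the occupancy density $G_0(0,y)$ along rays when $d=2$ (see [EF]).

### Previous results

* Ernst and Franceschi [EF, Theorem 6] solved Harrison's problem. They take $d=2$, $\lambda=0$, fixed noncritical parameters, a fixed starting point and a fixed interior direction. They also obtain higher-order terms in a fixed direction, the asymptotics of the boundary measure, and the Martin boundary. In Remark 14 they ask about stability of the Martin boundary. The recent survey [F] cites [EF] for the half-plane.
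* Franceschi, Kourkova and Petit [FKP] treat planar wedges of opening less than $\pi$, with drift pointing into the wedge. They let the direction vary, describe the behaviour near the edges, and find an error-function transition where a pole meets the saddle point. The starting point and the parameters are fixed.
* For reflected random walks on $\mathbb Z^{d-1}\times\mathbb N$, Ignatiouk-Robert [I1, I2] found the Martin compactifications above the spectral radius and showed that they can be unstable. Her method gives limits of ratios of Green functions, rather than exact asymptotics.

### What is new

To my knowledge, the following results are new.

1. **All dimensions and all parameters.** We find the exact asymptotics in every direction and every dimension, whenever $G_\lambda$ is finite (Theorem B and Corollary D).
2. **Full uniformity.** In Theorem A the error constant depends only on $d$ and $|r|$. Both points may move, and the direction may approach the boundary and a transition direction at once. The drift may simultaneously approach criticality. This is new even for $d=2$, where the constants of [EF] blow up in that limit.
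3. **Martin boundary and stability.** We identify the Martin compactification for every $d$ and $\lambda$, including the critical $\lambda$, with a rate of convergence (Theorem C). Stability holds if and only if $\mu\cdot R=0$, or $r=0$ and $\mu_d\ge0$ (Corollary E).

We start from a half-line of images instead of a contour integral. That idea is classical for oblique derivative and impedance problems [GT, §6.7], [K], [OGP], and I claim no novelty for it. Related representations and error-function expansions occur in acoustics [CH], [LMS]. The uniformity comes from a change of variable and a moment inequality (Lemma 2), proved by an integration by parts of the kind used in Stein's method.

## 2. Results

Set
$$m=\frac{d-1}2,\qquad v=\frac{(-r,1)}{|R|},\qquad \kappa=\frac{\mu\cdot R}{|R|},\qquad k^2=|\mu|^2+2\lambda,$$
with $k\ge0$ when $k^2\ge0$. Define
$$\Psi(\xi)=\int_0^\infty(2\pi t)^{-d/2}e^{-k^2t/2-\xi/t}\,\frac{dt}t,\qquad P(z)=z_d\,\Psi(|z|^2/2),$$
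$$D(x,y)=\int_{|y-x|^2/2}^{|y-\bar x|^2/2}\Psi(\xi)\,d\xi,\qquad U(w)=2v_d\int_0^\infty e^{-\kappa s}P(w+sv)\,ds .$$

**Proposition 1.** *For distinct $x,y\in H$,*
$$G_\lambda(x,y)=e^{\mu\cdot(y-x)}\big[D(x,y)+U(y-\bar x)\big].\tag{1}$$
*This is finite exactly in the following cases:*

* **(S)** *$k>0$ and $\kappa>-k$;*
* **(C)** *$k>0$, $\kappa=-k$ and $d\ge4$;*
* **(Z)** *$k=0$, and either $\kappa>0$, or $\kappa=0$ and $d\ge3$.*

Case (S) means $\lambda>\lambda_*:=\frac12(\min(\kappa,0)^2-|\mu|^2)$. In cases (C) and (Z) we have $\lambda=\lambda_*$.

The term $D\ge0$ is explicit. For $k>0$ it equals $\Phi(y-x)-\Phi(y-\bar x)$, where
$$\Phi(z)=2(2\pi)^{-d/2}(k/|z|)^{d/2-1}K_{d/2-1}(k|z|).$$
Since $D\ge0$, any relative error bound for $U$ is also one for $G_\lambda$.

### The uniform formula

Let $k>0$ and $w\in H\setminus\{0\}$. Let $\theta$ be the angle between $w$ and $v$, and put
$$\rho=k|w|,\qquad \omega=\hat w,\qquad\sigma=\sin^2(\theta/2),\qquad Q=2v_d\,k^{d-2}(2\pi\rho)^{-m}e^{-\rho},$$
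$$\alpha=(1+\kappa/k)(1-\sigma)\rho,\qquad\beta=(1-\kappa/k)\sigma\rho,\qquad
\tau=\begin{cases}1,&\beta\le\alpha,\\ \sqrt{\alpha/\beta},&\beta>\alpha.\end{cases}$$
Define
$$A(t)=1-\sigma+\sigma t^2,\qquad B(t)=1-\sigma+\sigma t,\qquad\varphi(t)=\alpha(t^{-1}-1)+\beta(t-1),$$
$$M_j=\int_0^1t^{m-1-j}(1-t)^je^{-\varphi(t)}\,dt\qquad(j=0,1).$$
These are standard special functions. In terms of the incomplete Bessel function $K_\nu(\alpha,\beta)=\int_0^1t^{\nu-1}e^{-\alpha/t-\beta t}dt$ (see [T]),
$$M_0=e^{\alpha+\beta}K_m(\alpha,\beta),\qquad M_0+M_1=e^{\alpha+\beta}K_{m-1}(\alpha,\beta).$$
Our approximation to $U$ is
$$U_0(w)=Q\rho\,A(\tau)^{-m}\big[\omega_dM_0+v_dB(\tau)M_1\big].$$

**Theorem A.** *Assume (S) or (C). For all distinct $x,y\in H$ with $\rho=k|y-\bar x|\ge1$,*
$$G_\lambda(x,y)=e^{\mu\cdot(y-x)}\big[\Phi(y-x)-\Phi(y-\bar x)+U_0(y-\bar x)\big]\big(1+O(\rho^{-1/2})\big).\tag{2}$$
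*More precisely, for $\rho\ge1$ we have $U\asymp U_0$, and for every integer $N\ge1$,*
$$U=Q\rho\sum_{j=0}^1\omega_d^{1-j}v_d^{\,j}\sum_{\substack{n,l\ge0\\ n+2l<N}}\frac{b_l\,(B^jA^{-m-l})^{(n)}(\tau)}{\rho^l\,n!}\,M_{j,l,n}+O(\rho^{-N/2}U),\tag{3}$$
*where*
$$b_l=\prod_{i=1}^l\frac{d^2-(2i-1)^2}{8i},\qquad M_{j,l,n}=\int_0^1t^{m-1-j+l}(1-t)^j(t-\tau)^ne^{-\varphi(t)}dt .$$
*The implied constants depend only on $d$, $|r|$ and $N$. They do not depend on $x$, $y$, $\mu$ or $\lambda$.*

Each $M_{j,l,n}$ is a finite linear combination of incomplete Bessel functions.

From now on, except in Section 4, implied constants may depend on $d,r,\mu,\lambda$.

### An elementary form for fixed parameters

Define
$$\gamma=\arccos\big(\max(-\kappa/k,-1)\big)\ \text{ if }k>0,\qquad\gamma=0\ \text{ if }k=0.$$
For $k>0$ put $q=\kappa/k+\cos\theta=(\alpha-\beta)/\rho$. Thus $q<0$ exactly when $\theta>\gamma$. Let
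$$F_j(\zeta)=\int_0^\infty u^je^{-\zeta u-u^2/2}\,du,$$
so that $F_0(\zeta)=\sqrt{\pi/2}\,e^{\zeta^2/2}\operatorname{erfc}(\zeta/\sqrt2)$ and $F_1=1-\zeta F_0$.

**Theorem B.** *The following hold as $|w|\to\infty$, uniformly in $\omega\in S_+$.*

*(i) Suppose $-k<\kappa\le k$, and put $\zeta=2\sqrt\rho\,\sin\frac{\gamma-\theta}2$. Then*
$$U(w)=Q\,c_0\big[\omega_d\sqrt\rho\,F_0(\zeta)+v_d\,c_1F_1(\zeta)\big]\big(1+O(\rho^{-1/2})\big).$$
*For $\theta\le\gamma$ the coefficients are $c_0=c_1=1/\sin\frac{\gamma+\theta}2$. For $\theta>\gamma$ they are*
$$c_0=\frac1{\sin\gamma}\Big(\frac{\sin\gamma}{\sin\theta}\Big)^{d/2},\qquad c_1=\frac{\cos\frac{\theta-\gamma}2}{\sin\gamma}.$$

*(ii) If $\kappa>k>0$, then*
$$U(w)=Q\Big[\frac{\omega_d}q+\frac{v_d}{\rho q^2}\Big]\big(1+O(\rho^{-1/2})\big).$$

*(iii) If $\kappa>k=0$, then*
$$U(w)=\frac{2v_d\Gamma(d/2)}{\pi^{d/2}|w|^d}\Big[\frac{w_d}\kappa+\frac{v_d}{\kappa^2}\Big]\big(1+O(|w|^{-1})\big).$$
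*If $\kappa=k=0$ and $d\ge3$, then $U(w)=|w|^{2-d}U(\omega)$ exactly.*

### Martin boundary, rays and stability

Call $f\in C^2(H)$ *$\lambda$-harmonic* if $\frac12\Delta f+\mu\cdot\nabla f=\lambda f$ in $H$ and $R\cdot\nabla f=0$ on $\partial H$. The Martin kernel is $\mathcal K(x,y)=G_\lambda(x,y)/G_\lambda(0,y)$. A sequence $y_n\to\infty$ converges in the Martin compactification when $\mathcal K(\cdot,y_n)$ converges pointwise. The limits form the Martin boundary.

Let $\Sigma=\{\omega\in S_+:\theta\le\gamma\}$. Define a continuous map $\Pi:S_+\to\Sigma$ as follows. It is the identity on $\Sigma$. For $\omega\notin\Sigma$, $\Pi\omega$ is the point at angle $\gamma$ from $v$ on the shortest arc from $v$ to $\omega$. Put
$$h_\omega(x)=e^{-\mu\cdot x+k\omega'\cdot x'}\Big[\cosh(k\omega_dx_d)+(\mu\cdot R-k\,r\cdot\omega')\frac{\sinh(k\omega_dx_d)}{k\omega_d}\Big],$$
where the quotient means $x_d$ if $k\omega_d=0$.

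**Theorem C.** *Assume (S), (C) or (Z).*

*(i) As $|y|\to\infty$, uniformly in $\hat y\in S_+$ and locally uniformly in $x$,*
$$\mathcal K(x,y)=h_{\Pi\hat y}(x)+O(|y|^{-1/2}).$$

*(ii) A sequence $y_n\to\infty$ converges in the Martin compactification if and only if $\Pi\hat y_n$ converges. The Martin boundary is homeomorphic to $\Sigma$. It is a single point in cases (C) and (Z).*

*(iii) Every nonnegative $\lambda$-harmonic function equals $\int_\Sigma h_\omega\,\nu(d\omega)$ for a unique finite measure $\nu$. Every $h_\omega$ with $\omega\in\Sigma$ is positive and minimal.*

**Corollary D (Harrison's problem in dimension $d$).** *Assume (S) or (C). Fix $x\in H$ and $\omega\in S_+$. As $y=\rho\omega/k\to\infty$,*
$$G_\lambda(x,y)\sim k^{d-2}\,h_{\Pi\omega}(x)\;\mathsf a\,(2\pi\rho)^{-\mathsf b}\,e^{\mu\cdot y-\mathsf c\rho},$$
*with the following values.*

| Case | $\mathsf a$ | $\mathsf b$ | $\mathsf c$ |
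|---|---|---|---|
| (S), $q>0$, $\omega_d>0$ | $2v_d\omega_d/q$ | $\frac{d-1}2$ | $1$ |
| (S), $q>0$, $\omega_d=0$ | $4\pi v_d^2/q^2$ | $\frac{d+1}2$ | $1$ |
| (S), $q=0$, $\omega_d>0$ | $v_d\omega_d/\sin\gamma$ | $\frac{d-2}2$ | $1$ |
| (S), $q=0$, $\omega_d=0$ | $2v_d^2/\sin^2\gamma$ | $\frac{d-1}2$ | $1$ |
| (S), $q<0$ | $\frac{2v_d(\Pi\omega)_d}{\sin\gamma}\big(\frac{\sin\gamma}{\sin\theta}\big)^{(d-2)/2}$ | $\frac{d-2}2$ | $\cos(\theta-\gamma)$ |
| (C), $\omega\ne v$ | $v_d^2\pi^{-m}\Gamma(m-1)\big(\frac{2\pi}{\sin\theta}\big)^{d-3}$ | $d-3$ | $\cos\theta$ |
| (C), $\omega=v$ | $\frac{2v_d^2}{\pi(d-3)}$ | $\frac{d-3}2$ | $1$ |

*In case (Z), $G_\lambda(x,y)\sim h_v(x)e^{\mu\cdot y}U(y)$, with $U$ as in Theorem B(iii).*

For $d=2$ and $\lambda=0$, rows 1, 3 and 5 recover [EF, Theorem 6]. In the arXiv version of that theorem, the factor $2(1+r^2)$ in $C_2$ should read $2/(1+r^2)$, as the residue computed there also shows.

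Following [I2], call the Martin compactification *stable* if its convergent sequences are the same for all $\lambda>\lambda_*$.

**Corollary E.** *Let $\lambda_*<\lambda_1<\lambda_2$. The two Martin compactifications have the same convergent sequences if and only if*
$$\mu\cdot R=0\qquad\text{or}\qquad\mu\cdot R\ge|r|\sqrt{|\mu|^2+2\lambda_2}.$$
*Hence stability holds if and only if $\mu\cdot R=0$, or $r=0$ and $\mu_d\ge0$.*

## 3. Proof of Proposition 1

We use two standard facts about Bessel functions [DLMF, 10.32.10 and 10.40.2]. First, for $k,a>0$,
$$\int_0^\infty t^{-\nu-1}e^{-k^2t/2-a^2/(2t)}dt=2(k/a)^\nu K_\nu(ka).$$
Second, as $a\to\infty$, the function $\sqrt{2a/\pi}\,e^aK_\nu(a)$ has the asymptotic expansion $\sum_{l\ge0}a^{-l}\prod_{i=1}^l\frac{4\nu^2-(2i-1)^2}{8i}$.

For $k=1$ these give
$$P(z)=(2\pi)^{-m}z_d|z|^{-m-1}e^{-|z|}\chi(|z|),\qquad\chi(a)=\sum_{l<L}b_la^{-l}+O(a^{-L}),\tag{4}$$
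where $\chi$ is positive and continuous. The error bound holds on every interval $[a_0,\infty)$ with $a_0>0$.

For $k=0$ we have $\Psi(a^2/2)=\Gamma(d/2)\pi^{-d/2}a^{-d}$. Differentiating $\Psi$ under the integral sign gives, for every $k\ge0$,
$$a\,\frac{\Psi'(a^2/2)}{\Psi(a^2/2)}=-k+O(1/a)\qquad(a\to\infty).\tag{5}$$

Put $\delta=(1-|v'|)/2>0$, which depends only on $|r|$. For $w\in H$ we have $w\cdot v\ge-|v'||w|$. Hence
$$1-\sigma\ge\delta,\qquad|w+sv|^2\ge2\delta(|w|^2+s^2)\quad(s\ge0).\tag{6}$$

Let $g_t(z)=(2\pi t)^{-d/2}e^{-|z|^2/(2t)}$, and first take $\mu=0$. The reflection principle gives the joint law of the last coordinate of $W_t$ and its running minimum. Since $W'$ is independent of these,
$$\mathbb P_x(Z_t\in dy,\ \ell_t=0)=\big[g_t(y-x)-g_t(y-\bar x)\big]dy,$$
$$\mathbb P_x(Z_t\in dy,\ \ell_t\in dl)=\frac{2z_d}t\,g_t(z)\,dy\,dl,\qquad z=y-\bar x+l(-r,1),\quad l>0.$$
By the Cameron–Martin formula, adding the drift multiplies these densities by
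$$\exp\big(\mu\cdot(y-x-Rl)-|\mu|^2t/2\big),$$
with $l=0$ in the first one. Multiply by $e^{-\lambda t}$, integrate in $t$ and $l$ by Tonelli's theorem, and put $s=|R|l=l/v_d$. This gives (1).

If $k^2<0$, then $\Psi=\infty$, so $U=\infty$. If $k^2\ge0$, then $D$ is finite, and by (6) the integrand of $U$ is continuous on $[0,\infty)$. As $s\to\infty$, this integrand is comparable to $s^{-m}e^{-(\kappa+k)s}$ if $k>0$, and to $s^{1-d}e^{-\kappa s}$ if $k=0$. The finiteness criterion follows. ∎

In the finite cases, these tail bounds are uniform for bounded $w$. So $G_\lambda$ is positive and continuous off the diagonal. Also, $\Psi(\xi)\le C\xi^{-d/2}$, (6) and $|y-\bar x|\ge|y-x|$ give $G_\lambda(x,y)\le C|x-y|^{1-d}$ on bounded sets. Thus $G_\lambda(x,\cdot)$ is locally integrable.

## 4. Proof of Theorem A

**Lemma 2.** *Let $\alpha\ge0$, $\beta,p\in\mathbb R$ and $j\in\{0,1\}$, with $p>-1$ if $\alpha=0$. Define $\tau$ from $\alpha,\beta$ as above. Let $\langle\cdot\rangle_{p,j}$ be the mean under the probability density on $(0,1)$ proportional to*
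$$f(t)=t^p(1-t)^je^{-\alpha/t-\beta t}.$$
*Then, for every integer $n\ge1$,*
$$\max(\alpha,\beta)\,\big\langle(t-\tau)^{2n}\big\rangle_{p,j}\le\big(|p+1|+2n\big)\big\langle(t-\tau)^{2n-2}\big\rangle_{p,j}.$$

*Proof.* The function $t(t-\tau)^{2n-1}f(t)$ tends to $0$ at $0$ and is nonnegative at $1$. So its derivative has nonnegative integral. That derivative is $(t-\tau)^{2n-2}f(t)$ times
$$(p+1)(t-\tau)+(2n-1)t+jt\,\frac{\tau-t}{1-t}-\Big(\beta t-\frac\alpha t\Big)(t-\tau).$$
Since $0\le\tau\le1$, the first three terms sum to at most $|p+1|+2n$. It remains to show that
$$(\beta t-\alpha/t)(t-\tau)\ge\max(\alpha,\beta)(t-\tau)^2.$$
If $\beta>\alpha$, the left side equals $\beta(t-\tau)^2(t+\tau)/t\ge\beta(t-\tau)^2$. If $\beta\le\alpha$, then $\tau=1$, and the left side is at least $\alpha(1/t-t)(1-t)\ge\alpha(1-t)^2$. ∎

In the rest of this section, constants depend only on $d$, $|r|$ and the order of the expansion. Scaling gives $U_{k,\kappa}(w)=k^{d-2}U_{1,\kappa/k}(kw)$, so we may take $k=1$.

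**Step 1: change of variable.** For $0<t\le1$ put
$$s(t)=\rho\,\frac{(1-t)B(t)}t=\rho\Big[(1-\sigma)\Big(\frac1t-1\Big)+\sigma(1-t)\Big],\qquad z(t)=w+s(t)v .$$
Then $s$ decreases from $\infty$ to $0$. Since $w\cdot v=\rho(1-2\sigma)$, we have
$$z\cdot v=\rho\big((1-\sigma)/t-\sigma t\big).$$
The component of $z$ orthogonal to $v$ has squared length $4\rho^2\sigma(1-\sigma)$. It follows that
$$|z|=\frac{\rho A(t)}t,\qquad s'(t)=-\frac{|z|}t,\qquad\kappa s+|z|=\rho+\varphi(t),\qquad z_d=\rho\omega_d+v_ds .$$
Substituting these into (4) gives the exact identity
$$U(w)=Q\rho\sum_{j=0}^1\omega_d^{1-j}v_d^{\,j}\int_0^1\frac{B(t)^j}{A(t)^m}\,\chi\Big(\frac{\rho A(t)}t\Big)\,t^{m-1-j}(1-t)^je^{-\varphi(t)}\,dt.\tag{7}$$
By (6), $A$ and $B$ take values in $[\delta,1]$. The argument of $\chi$ is at least $\delta\rho\ge\delta$. So $B^jA^{-m}\chi$ lies between two positive constants, and
$$U\asymp Q\rho\,(\omega_dM_0+v_dM_1)\asymp U_0.\tag{8}$$

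**Step 2: concentration.** Whatever the value of $\kappa$,
$$\max(\alpha,\beta)\ge\sigma\alpha+(1-\sigma)\beta=2\sigma(1-\sigma)\rho\ge2\delta\sigma\rho .$$
Lemma 2 applies with $p=m-1-j$, because $\alpha=0$ only in case (C), where $m>1$. Iterate the lemma, and use Cauchy–Schwarz for odd moments. This gives
$$\big\langle(\sqrt\sigma\,|t-\tau|)^n\big\rangle_{m-1-j,\,j}\le C_n\rho^{-n/2}.\tag{9}$$

**Step 3: expansion.** By (4), uniformly in $t$,
$$\frac{B^j}{A^m}\chi\Big(\frac{\rho A}t\Big)=\sum_{2l<N}b_l\,\rho^{-l}t^lB^jA^{-m-l}+O(\rho^{-N/2}).$$
We have $A'=2\sigma t$, $A''=2\sigma$ and $B'=\sigma$, and all higher derivatives vanish. Hence the $n$-th derivative of $B^jA^{-m-l}$ is $O(\sigma^{n/2})$ on $[0,1]$.

Expand this function about $\tau$, keeping the terms with $n<N-2l$. The resulting error in the $l$-th summand is
$$O\big(\rho^{-l}(\sqrt\sigma\,|t-\tau|)^{N-2l}\big).$$
By (9), the errors contribute $O(\rho^{-N/2}M_j)$ to the $j$-th integral in (7). Together with (8), this proves (3).

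For $N=1$, (3) and (8) give $U=U_0(1+O(\rho^{-1/2}))$. Since $D\ge0$, (2) follows from (1). ∎

We also record the geometric meaning of $\tau$. Let $\psi(t)$ be the angle between $z(t)$ and $v$, with $\psi(0)=0$. From $\tan^2(\psi/2)=(|z|-z\cdot v)/(|z|+z\cdot v)$ we get
$$\tan\frac{\psi(t)}2=t\tan\frac\theta2,\qquad\psi(\tau)=\min(\theta,\gamma).\tag{10}$$
For the second identity when $\theta>\gamma$, note that $\tau^2\tan^2(\theta/2)=(1+\kappa)/(1-\kappa)=\tan^2(\gamma/2)$. The direction $\hat z(t)$ lies on the arc from $v$ to $\omega$, so
$$|\hat z(t)-\Pi\omega|\le|\psi(t)-\psi(\tau)|\le2\sqrt{\sigma/\delta}\;|t-\tau|.\tag{11}$$

## 5. Proof of Theorem B

For (i) and (ii) take $k=1$. In case (S) we have $\alpha\asymp\rho$, $|\beta|\le C\rho$ and $\tau\ge c>0$. Lemma 2 therefore gives $\langle|t-\tau|\rangle_{-3,j}=O(\rho^{-1/2})$.

Suppose a function $f$ is bounded on $(0,1]$, is Lipschitz on $[\tau/2,1]$, and satisfies $f(\tau)\ge c$, all with uniform constants. Then $|f(t)-f(\tau)|\le C|t-\tau|$ on $(0,1]$, so
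$$\langle f\rangle_{-3,j}=f(\tau)\big(1+O(\rho^{-1/2})\big).\tag{12}$$

**(i)** Put
$$a=\sqrt{2\alpha}=2\sqrt\rho\,\sin\tfrac\gamma2\cos\tfrac\theta2,\qquad b=\sqrt{2\beta}=2\sqrt\rho\,\cos\tfrac\gamma2\sin\tfrac\theta2,$$
so that $\zeta=a-b$. The function
$$u(t)=\frac a{\sqrt t}-b\sqrt t-\zeta=(1-t)\,\frac{a+b\sqrt t}{\sqrt t\,(1+\sqrt t)}$$
decreases from $\infty$ to $0$. It satisfies $\varphi=\zeta u+u^2/2$ and $|u'|=\frac12t^{-3/2}(a+bt)$. Thus
$$F_j(\zeta)=\int_0^1u^j|u'|e^{-\varphi}\,dt .$$
Apply (12) to $t^{m+2-j}$ and to $\rho^{-(j+1)/2}t^3(1-t)^{-j}u^j|u'|$, and divide. We obtain
$$\frac{M_j}{F_j(\zeta)}=\frac{2\tau^{m+1/2}}{a+b\tau}\left(\frac{1+\sqrt\tau}{\sqrt\tau\,(a+b\sqrt\tau)}\right)^{j}\big(1+O(\rho^{-1/2})\big).$$
Theorem A now gives the stated formula with
$$c_0=\frac{2\sqrt\rho\,\tau^{m+1/2}}{A(\tau)^m(a+b\tau)},\qquad c_1=\frac{\sqrt\rho\,B(\tau)(1+\sqrt\tau)}{\sqrt\tau\,(a+b\sqrt\tau)}.$$

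If $\theta\le\gamma$, then $\tau=1$. Both coefficients equal $2\sqrt\rho/(a+b)=1/\sin\frac{\gamma+\theta}2$.

If $\theta>\gamma$, then $\tau=a/b$ and $u(\tau)=|\zeta|$. By (10) and the law of sines,
$$\frac{A(\tau)}\tau=\frac{|z(\tau)|}\rho=\frac{\sin\theta}{\sin\gamma},\qquad\frac{s(\tau)}\rho=\frac{\sin(\theta-\gamma)}{\sin\gamma}.\tag{13}$$
Also $ab=\rho\sin\gamma\sin\theta$. The stated values follow from
$$c_0=\Big(\frac{\tau}{A(\tau)}\Big)^m\sqrt{\frac\rho{ab}},\qquad c_1=\frac{s(\tau)}{\sqrt\rho\,|\zeta|}.\tag{14}$$

**(ii)** Here $\beta\le0$ and $\tau=1$. The function $\varphi=(1-t)(\alpha-\beta t)/t$ decreases from $\infty$ to $0$, with $|\varphi'|=(\alpha-\beta t^2)/t^2$. So $\int_0^1\varphi^j|\varphi'|e^{-\varphi}dt=1$ for $j=0,1$.

Apply (12) to $t^{m+2-j}$ and to $\rho^{-j-1}t^3(1-t)^{-j}\varphi^j|\varphi'|$, and divide. This gives $M_j=(\rho q)^{-j-1}(1+O(\rho^{-1/2}))$. Now use Theorem A.

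**(iii)** Here $P(z)=\Gamma(d/2)\pi^{-d/2}z_d|z|^{-d}$. By (6) and the mean value theorem,
$$|w+sv|^{-d}=|w|^{-d}\big(1+O(s/|w|)\big)\qquad\text{for all }s\ge0.$$
If $\kappa>0$, integrate this against $(w_d+sv_d)e^{-\kappa s}ds$. If $\kappa=0$, rescale $s$ by $|w|$ in the definition of $U$. ∎

**Remark.** For $d=2$ and $-k<\kappa\le k$, the substitutions $a/\sqrt t\mp b\sqrt t$ give the exact identities
$$a(M_0+M_1)\pm bM_0=2F_0(a\mp b).$$
So in Harrison's original setting, $U_0$ is an explicit combination of two error functions. It stays uniformly accurate as the effective drift $\mu_1-r\mu_2$ tends to $0$, where the two poles of [EF] merge.

## 6. Proof of Theorem C

The function $h_\omega(x)$ is smooth in $(\omega,x)$. Direct differentiation shows that it is $\lambda$-harmonic for $\omega\in S_+$. The bracket in its definition equals
$$e^{-k\omega_dx_d}+\frac{\kappa+k\,\omega\cdot v}{v_d}\,\frac{\sinh(k\omega_dx_d)}{k\omega_d},$$
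so $h_\omega>0$ for $\omega\in\Sigma$.

### Part (i)

Let $x$ range over a compact set, and let $z\in H$ be large. For $|\eta|\le x_d$ put
$$\xi_\eta=\tfrac12(|z|^2+|x|^2)-z'\cdot x'+\eta z_d,\qquad\Psi_\pm=\Psi(\xi_{\pm x_d}).$$
Then $\xi_{x_d}=|z-\bar x|^2/2$ and $\xi_{-x_d}=|z-x|^2/2$. Hence
$$D(x,z)=z_d\int_{-x_d}^{x_d}\Psi(\xi_\eta)\,d\eta,\qquad\Psi_+-\Psi_-=z_d\int_{-x_d}^{x_d}\Psi'(\xi_\eta)\,d\eta .\tag{15}$$
Define
$$J(x,z)=(\kappa-v\cdot\nabla_z)D(x,z)+2v_dP(z-\bar x).$$
Since $\nabla_zD=(z-\bar x)\Psi_+-(z-x)\Psi_-$, (15) gives
$$J=z_d\Big\{v_d(\Psi_++\Psi_-)+\int_{-x_d}^{x_d}\Big[\kappa\Psi(\xi_\eta)+\big(v_dx_d-v'\cdot(z'-x')\big)\Psi'(\xi_\eta)\Big]d\eta\Big\}.$$
The exact factor $z_d$ makes the next estimate uniform up to the boundary.

We have $\sqrt{2\xi_\eta}=|z|-\hat z'\cdot x'+\eta\hat z_d+O(1/|z|)$. So (5) yields
$$\frac{\Psi(\xi_\eta)}{\Psi(|z|^2/2)}=e^{k\hat z'\cdot x'-k\eta\hat z_d}+O(|z|^{-1}),\qquad\frac{\Psi'(\xi_\eta)}{\Psi(\xi_\eta)}=-\frac k{|z|}+O(|z|^{-2}).$$
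Insert these into $J$, and use $(\kappa+kv'\cdot\hat z')/v_d=\mu\cdot R-kr\cdot\hat z'$. We obtain
$$J(x,z)=2v_dP(z)\big[e^{\mu\cdot x}h_{\hat z}(x)+O(|z|^{-1})\big],\qquad D(x,z)=O(P(z)).\tag{16}$$

Let $|y|$ be large. By (6), the estimates (16) hold along the whole ray $z=y+sv$, with $|z|\ge\sqrt{2\delta}\,|y|$. In particular $e^{-\kappa s}D(x,y+sv)\to0$ as $s\to\infty$. Integrating the derivative of this function in $s$ gives
$$D(x,y)+U(y-\bar x)=\int_0^\infty e^{-\kappa s}J(x,y+sv)\,ds .$$
Since $G_\lambda(0,y)=e^{\mu\cdot y}U(y)$, it follows that
$$\mathcal K(x,y)=\int_0^\infty h_{\widehat{y+sv}}(x)\,\pi_y(ds)+O(|y|^{-1}),\qquad\pi_y(ds)=\frac{2v_de^{-\kappa s}P(y+sv)}{U(y)}\,ds .$$
Here $\pi_y$ is a probability measure.

If $k=0$, then $h_\omega$ does not depend on $\omega$, and (i) follows.

Let $k>0$, and use the variable $t$ of Section 4 with $w=y$. By (7) and (8), $\pi_y$ is at most a constant times a mixture of the two laws $\langle\cdot\rangle_{m-1-j,\,j}$. So (9) and (11) give
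$$\int\big|\widehat{y+sv}-\Pi\hat y\big|\,\pi_y(ds)=O(|y|^{-1/2}).$$
Since $h_\omega(x)$ is Lipschitz in $\omega$, locally uniformly in $x$, this proves (i).

### Part (ii)

On the boundary,
$$h_\omega(x',0)=e^{(k\omega'-\mu')\cdot x'}.\tag{17}$$
A point $\omega\in S_+$ is determined by $\omega'$, and $\Sigma=\{v\}$ if $k=0$. So $\omega\mapsto h_\omega$ is a continuous injection on the compact set $\Sigma$. Now (ii) follows from (i).

### Part (iii)

We follow Martin's classical argument of approximation by potentials. Let $f\ge0$ be $\lambda$-harmonic. By Itô's formula, $X_t=e^{-\lambda t}f(Z_t)$ is a nonnegative local martingale. Write $Gg(x)=\int_HG_\lambda(x,y)g(y)\,dy$.

Fix $n\ge1$ and let $T=\inf\{t:|Z_t|>n\}$. This time is almost surely finite, because the increments of the last coordinate of $Z$ dominate those of a Brownian motion with drift. For $|x|<n$, optional stopping gives
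$$f(x)=\mathbb E_x[X_T;\,T\le t]+\mathbb E_x[X_t;\,T>t].$$
The last term is integrable over $t\in(0,\infty)$, since $G_\lambda(x,\cdot)$ is locally integrable. So it tends to $0$ along some sequence $t\to\infty$. Hence $f(x)=\mathbb E_xX_T$.

For $L>0$ put
$$V(z)=L\,\mathbf 1_{\{n<|z|<n+1\}},\qquad I_t=\int_0^tV(Z_s)\,ds,\qquad f_L(x)=\mathbb E_x\int_0^\infty X_te^{-I_t}dI_t .$$
The process $X_te^{-I_t}+\int_0^tX_se^{-I_s}dI_s$ is a nonnegative local martingale. Therefore $f_L\le f$ on $H$.

Let $|x|<n$. By path continuity, $Z$ spends positive time in the shell $\{n<|z|<n+1\}$ during $[T,T+\varepsilon]$, for every $\varepsilon>0$. So the mass that $e^{-I_t}dI_t$ gives to this interval tends to $1$ as $L\to\infty$. Fatou's lemma gives $\liminf_L f_L(x)\ge\mathbb E_xX_T$. Thus $f_L(x)\to f(x)$.

Next integrate the identity
$$1=e^{-I_t}+\int_0^te^{-(I_t-I_s)}dI_s$$
against $X_t\,dI_t$, and take expectations. The Markov property gives $G(Vf)=f_L+G(Vf_L)$, and all three terms are finite. So
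$$f_L(x)=\int\mathcal K(x,y)\,\nu_{n,L}(dy),\qquad\nu_{n,L}(dy)=G_\lambda(0,y)V(y)\big(f(y)-f_L(y)\big)dy .$$
The positive measure $\nu_{n,L}$ lives on the shell and has mass $f_L(0)\le f(0)$.

Take a weak limit point $\nu_n$ as $L\to\infty$. For $|x|<n$ the kernel $\mathcal K(x,\cdot)$ is continuous on the closed shell. Therefore, for fixed $x$ and large $n$, part (i) gives
$$f(x)=\int\mathcal K(x,y)\,\nu_n(dy)=\int h_{\Pi\hat y}(x)\,\nu_n(dy)+O(n^{-1/2}).$$
Push $\nu_n$ forward to $\Sigma$ by $y\mapsto\Pi\hat y$, and take a weak limit point $\nu$. Then $f=\int_\Sigma h_\omega\,\nu(d\omega)$.

Uniqueness of $\nu$ is trivial if $k=0$. If $k>0$, it follows from (17) and uniqueness of Laplace transforms.

Finally, let $f$ be $\lambda$-harmonic with $0\le f\le h_\omega$, where $\omega\in\Sigma$. The measures representing $f$ and $h_\omega-f$ add up to the unit mass at $\omega$. So $f$ is a multiple of $h_\omega$, which is minimality. ∎

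## 7. Proofs of the corollaries

**Corollary D.** Theorem C gives $G_\lambda(x,y)\sim h_{\Pi\omega}(x)e^{\mu\cdot y}U(y)$. It remains to evaluate $U$, and we may take $k=1$.

*Case (S), $q>0$.* If $\kappa\le1$, then $\zeta=\sqrt\rho\,qc_0\to+\infty$, and $F_j(\zeta)\sim\zeta^{-j-1}$. So
$$U\sim Q\big[\omega_d/q+v_d/(\rho q^2)\big].$$
If $\kappa>1$, the same holds by Theorem B(ii). This gives rows 1 and 2.

*Case (S), $q=0$.* Here $\zeta=0$ and $c_0=c_1=1/\sin\gamma$. Rows 3 and 4 follow from $F_0(0)=\sqrt{\pi/2}$ and $F_1(0)=1$.

*Case (S), $q<0$.* Here $\zeta\to-\infty$, and $F_j(\zeta)\sim\sqrt{2\pi}\,|\zeta|^je^{\zeta^2/2}$. By (13) and (14),
$$\omega_d+\frac{v_dc_1|\zeta|}{\sqrt\rho}=\frac{z(\tau)_d}\rho=\frac{\sin\theta}{\sin\gamma}\,(\Pi\omega)_d .$$
Also $\rho-\zeta^2/2=\rho\cos(\theta-\gamma)$. This gives row 5.

*Case (C).* We use Theorem A with $\alpha=0$ and $\beta=2\sigma\rho$. If $\omega\ne v$, then $\tau=0$ and $A(0)=B(0)=1-\sigma$. Moreover
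$$M_1\sim\Gamma(m-1)\beta^{1-m}e^\beta,\qquad M_0=o(M_1).$$
Row 6 follows, using $4\sigma(1-\sigma)=\sin^2\theta$ and $\rho-\beta=\rho\cos\theta$. If $\omega=v$, then $\sigma=\beta=0$ and $M_0+M_1=1/(m-1)$. This gives row 7. ∎

**Corollary E.** The largest value of $\theta$ on $S_+$ is $\theta_{\max}=\arccos(-|v'|)$. So $\Pi$ depends on $\lambda$ only through
$$\tilde\gamma=\min(\gamma,\theta_{\max}),\qquad\cos\tilde\gamma=-\min(\kappa/k,|v'|).$$
If the two values of $\tilde\gamma$ agree, the convergent sequences agree by Theorem C(ii).

Suppose they differ. Take an arc in $S_+$ from $v$ to a point at angle $\theta_{\max}$, and on it the two points whose angles from $v$ are these two values. One map $\Pi$ identifies these points and the other does not. A sequence tending to infinity and alternating between the two directions converges in exactly one of the compactifications.

Let $0<k_1<k_2$ correspond to $\lambda_1<\lambda_2$. Then
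$$\min(\kappa/k_1,|v'|)=\min(\kappa/k_2,|v'|)$$
holds if and only if $\kappa=0$ or $\kappa\ge k_2|v'|$. Multiplying by $|R|$ gives the stated condition. Letting $\lambda_2\to\infty$ gives the stability criterion. ∎
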